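# The binomial law of false discoveries, by censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roquain and Villers proved that, in the two-group mixture model, the number of false discoveries of a step-up procedure is binomial given the number of discoveries. They deduced the exact distribution and moments of the false discovery proportion, and the power. We prove the binomial law in one paragraph, without computing any joint probability, and derive the rest of their theorem from scratch. No continuity is needed. The same idea shortens the proof of their step-down formulas. We also show directly that the Dirac-uniform configuration maximizes the false discovery rate of every step-down procedure whose thresholds have $t_k/k$ nondecreasing.

## 1. The theorem and its background

### Setting

Let $(H_i,p_i)$, $1\le i\le m$, be i.i.d. pairs in $\{0,1\}\times[0,\infty)$. The label $H_i=0$ means that hypothesis $i$ is a true null. Put $\pi_h=\mathbb P(H_i=h)$, let $F_h$ be the c.d.f. of $p_i$ given $H_i=h$, and let $G=\pi_0F_0+\pi_1F_1$. Both $F_0$ and $F_1$ are arbitrary. Allowing $p_i>1$ covers configurations used in [1], such as $F_1\equiv0$ on $[0,1]$.

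Fix thresholds $0=t_0\le t_1\le\dots\le t_m\le1$. With $p_{(0)}=0$, the *step-up procedure* computes
$$K=\max\{k:\ p_{(k)}\le t_k\}$$
and rejects the hypotheses with $p_i\le t_K$. There are exactly $K$ of them, by (5) below. Let $V$ be the number of rejected true nulls, and define
$$\mathrm{FDP}=\frac{V}{K\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}],\qquad \mathrm{Pow}=\frac{\mathbb E[K-V]}{m\pi_1}\quad(\pi_1>0).$$

For i.i.d. uniform variables $U_i$ on $(0,1)$, write
$$\Psi_n(c_1,\dots,c_n)=\mathbb P(U_{(1)}\le c_1,\dots,U_{(n)}\le c_n),\qquad \Psi_0=1,$$
$$D_n(c,k)=\binom nk c_k^{\,k}\,\Psi_{n-k}(1-c_n,\dots,1-c_{k+1}).$$
A factor with exponent $0$ equals $1$. Put
$$g_k=G(t_k),\qquad g=(g_1,\dots,g_m),\qquad g^{(\ell)}=(g_{\ell+1},\dots,g_m),\qquad q_k=\frac{\pi_0F_0(t_k)}{g_k},$$
with $0/0=0$. Finally, $(z)_\ell=z(z-1)\cdots(z-\ell+1)$, and the Stirling numbers of the second kind are defined by $z^s=\sum_{\ell=1}^s{s\brace \ell}(z)_\ell$.

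**Theorem 1** (Roquain and Villers [1, Theorem 3.1]). *For every $k\ge1$ with $\mathbb P(K=k)>0$, the law of $V$ given $K=k$ is $\mathrm{Bin}(k,q_k)$. Moreover, for $x\in(0,1)$ and integers $s\ge1$,*

$$\mathbb P(\mathrm{FDP}\le x)=\sum_{k=0}^m\sum_{j=0}^{\lfloor xk\rfloor}\binom kj q_k^{\,j}(1-q_k)^{k-j}D_m(g,k),\tag{1}$$

$$\mathbb E[\mathrm{FDP}^s]=\sum_{\ell=1}^{s\wedge m}(m)_\ell{s\brace\ell}\pi_0^\ell\sum_{k=\ell}^m\frac{F_0(t_k)^\ell}{k^s}D_{m-\ell}(g^{(\ell)},k-\ell),\tag{2}$$

$$\mathrm{FDR}=\pi_0m\sum_{k=1}^m\frac{F_0(t_k)}kD_{m-1}(g^{(1)},k-1),\tag{3}$$

$$\mathrm{Pow}=\sum_{k=1}^mF_1(t_k)\,D_{m-1}(g^{(1)},k-1).\tag{4}$$

### Previous work

Storey [2] proved the binomial law for a constant threshold. Finner and Roters [3] found the law of $K$ for uniform $p$-values.

The simplest earlier proof of Theorem 1 that I know is the original one [1, §6.1 and Lemma A.1]. It has three stages:

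1. Exchangeability is used to fix the rejection set and its pattern of labels.
2. A leave-$\ell$-out lemma relates the procedure to an auxiliary step-up procedure, with shifted thresholds, on $m-\ell$ hypotheses.
3. The joint law of $(V,K)$ is computed using the Finner–Roters formula, and the binomial law is read off.

The later treatments [4, Theorem 5.2] and [5, §6] quote the joint law from Roquain and Villers.

Storey, Taylor and Siegmund [6] observed that a step-up threshold is a stopping time when the $p$-values are scanned downwards. There, and for example in [7], this is combined with optional stopping to evaluate expectations. That observation is the source of the idea used here.

### What is new

**A proof of the binomial law with no computation (§2).** We condition on the $p$-values censored at $t_k$. This replaces all three stages above, and it needs no martingale. The law of $K$ enters only afterwards, to write down (1)–(4), and we prove it as well.

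**A shorter proof of the step-down formulas (§3).** Censoring from the other side replaces the calculation in [1, §6.2] of the joint law of two step-down counts.

**A stronger result on least favorable configurations (§4).** Theorem 3 applies whenever $t_k/k$ is nondecreasing. It needs no exact formula, no concavity and no randomness of the labels.

None of the proofs relies on a result from the multiple testing literature.

## 2. Proof of Theorem 1

Let $N(t)=\#\{i:p_i\le t\}$. The inequality $p_{(j)}\le t_j$ means $N(t_j)\ge j$, so
$$\{K=k\}=\{N(t_k)=k,\ \text{ and }N(t_j)<j\text{ for all }j>k\}.\tag{5}$$
Here $N(t_k)$ cannot exceed $k$, because $N(t_k)\le N(t_{k+1})\le k$ when $k<m$.

**The binomial law.** Fix $k$ and reveal only the censored values $Y_i=\max(p_i,t_k)$. They determine $N(t)$ for all $t\ge t_k$. By (5), they tell us whether $K=k$ and, if so, which $k$ hypotheses are rejected: those with $Y_i=t_k$. The pairs $(H_i,Y_i)$ are independent. So, given all the $Y_i$, the labels are independent, and each label with $Y_i=t_k$ equals $0$ with probability
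$$\mathbb P(H_i=0\mid p_i\le t_k)=q_k.$$
Hence $V$ is $\mathrm{Bin}(k,q_k)$ given $K=k$.

**The law of $K$.** Realize $p_i$ as the quantile $G^{-1}(U_i)$, so that $p_i\le t_j$ if and only if $U_i\le g_j$. Then (5) says that some $k$ of the $U_i$ are at most $g_k$, while the others, in increasing order, exceed $g_{k+1},\dots,g_m$. Choosing these $k$ indices and reflecting the other variables by $U\mapsto1-U$ gives
$$\mathbb P(K=k)=D_m(g,k).$$

**The formulas.** Formula (1) is now the law of total probability. For $1\le\ell\le k$, the $\ell$-th factorial moment of $\mathrm{Bin}(k,q)$ is $(k)_\ell q^\ell$, and $(k)_\ell\binom mk=(m)_\ell\binom{m-\ell}{k-\ell}$. Therefore
$$\mathbb E\big[(V)_\ell\,\mathbf 1\{K=k\}\big]=(k)_\ell\,q_k^\ell\,D_m(g,k)=(m)_\ell\,\big(\pi_0F_0(t_k)\big)^\ell D_{m-\ell}(g^{(\ell)},k-\ell).\tag{6}$$
The left side vanishes for $\ell>k$. Multiplying by ${s\brace\ell}k^{-s}$ and summing gives (2), and (3) is the case $s=1$. For (4), exchange the two labels in (6), take $\ell=1$, sum over $k$ and divide by $m\pi_1$. ∎

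**Remark (adaptive thresholds).** Roquain and Villers note that their approach uses nonrandom thresholds [1, §3.2]. Censoring also handles thresholds $t_1\le\dots\le t_m\le\lambda$ that are functions of $N(\lambda)$, as in the adaptive procedure of [6]. The event $\{N(\lambda)=r,\ K=k\}$ is determined by the values censored at $t=t_k(r)$. Given this event, $V$ is therefore $\mathrm{Bin}\big(k,\pi_0F_0(t)/G(t)\big)$.

The proof of the main theorem is complete. The remaining sections concern step-down procedures.

## 3. The step-down formulas

Set $t_{m+1}=t_m$. Given a list of at most $m$ $p$-values with counting function $N$, the *step-down procedure* stops at
$$T=\min\{j\ge1:\ N(t_j)<j\}.$$
It sets $K=T-1$ and rejects the values at most $t_K$. Since $K\le N(t_K)\le N(t_T)\le K$, exactly $K$ values are rejected and all the others exceed $t_T$. From now on $K$, $V$, FDR and Pow refer to this procedure.

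We need one standard observation (compare [1, Lemma A.2]).

**Insertion rule.** *Add a value $u$ to a list of fewer than $m$ values whose stopping index is $T$. If $u>t_T$, the rejection set is unchanged. If $u\le t_T$, at least $T$ values are now rejected, including $u$ and all those rejected before.*

Indeed, in the first case the counts $N(t_j)$, $j\le T$, do not change. In the second case $N(t_T)$ rises from $T-1$ to $T$, and no count decreases.

Define
$$\widetilde D_n(c,k)=\binom nk(1-c_{k+1})^{n-k}\,\Psi_k(c_1,\dots,c_k).$$
The procedure makes $k$ rejections exactly when some $k$ values, in increasing order, are at most $t_1,\dots,t_k$ and the others exceed $t_{k+1}$. For $n$ i.i.d. values whose c.d.f. at $t_j$ is $c_j$, this has probability $\widetilde D_n(c,k)$.

**Theorem 2** ([1, Theorem 3.2]). *In the model of §1, let $g^{[k]}=\big(\frac{g_{k+j}-g_k}{1-g_k}\big)_{1\le j\le m-k}$. The step-down procedure satisfies*
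$$\mathrm{FDR}=\pi_0m\sum_{k=1}^m\sum_{k'=k}^m\frac{F_0(t_k)}{k'}\,\widetilde D_{m-1}(g,k-1)\,\widetilde D_{m-k}(g^{[k]},k'-k),$$
$$\mathrm{Pow}=\sum_{k=1}^mF_1(t_k)\,\widetilde D_{m-1}(g,k-1).$$

*Proof.* Let $T$ be the stopping index of the list $p_2,\dots,p_m$, so that $\mathbb P(T=k)=\widetilde D_{m-1}(g,k-1)$. Fix $k$ and reveal only the entries of this list that are at most $t_k$. They tell us whether $T=k$. If so, the $m-k$ hidden entries are i.i.d., with c.d.f. $(G-g_k)/(1-g_k)$ above $t_k$.

On this event, $p_1$ is rejected in the full list if and only if $p_1\le t_k$. In that case the full list has exactly $k$ values at most $t_k$, all rejected. The procedure then continues as a step-down procedure on the hidden entries, with thresholds $t_{k+1},\dots,t_m$. Writing $K$ for the number of rejections in the full list, we get
$$\mathbb P(H_1=h,\ p_1\text{ rejected},\ T=k,\ K=k')=\pi_hF_h(t_k)\,\widetilde D_{m-1}(g,k-1)\,\widetilde D_{m-k}(g^{[k]},k'-k).$$
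For the FDR, take $h=0$ and sum with weight $m/k'$. For the power, take $h=1$ and sum with weight $1/\pi_1$. ∎

## 4. Least favorable configurations

In this section the null $p$-values are uniform on $(0,1)$. The *Dirac-uniform configuration* is obtained by setting every non-null $p$-value to $0$. A star marks quantities computed in that configuration.

For step-up procedures under independence, Benjamini and Yekutieli [8, Theorem 5.3] showed that $\mathrm{FDR}\le\mathrm{FDR}^*$ when $t_k/k$ is nondecreasing. Their result rests on monotonicity of the FDR in the non-null $p$-values, which fails for step-down procedures [9, §3].

For step-down procedures, the best finite-sample result I know is [1, Theorem 4.1]; see also the survey in [4, §3]. It gives $\mathrm{FDR}\le\mathrm{FDR}^*$ in the mixture model, for concave $F_1$, under a condition (A) recalled below. In [1], condition (A) is proved for linear thresholds. For the thresholds $t_k=\alpha k/(m+1-(1-\alpha)k)$ of Gavrilov, Benjamini and Sarkar [10], it is only checked numerically for some pairs $(\alpha,m)$.

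The next theorem covers both families, for all $m$ and all $\alpha\in(0,1)$.

**Theorem 3.** *Suppose that $\rho_k=t_k/k$ is nondecreasing on $\{1,\dots,m\}$. Fix the labels, with $m_0$ true and $m_1=m-m_0$ false nulls. Let the null $p$-values be i.i.d. uniform and independent of the vector of non-null $p$-values, whose law is arbitrary. Then the step-down procedure satisfies $\mathrm{FDR}\le\mathrm{FDR}^*$.*

Averaging over the labels gives the same conclusion in the mixture model, for every $F_1$.

*Proof.* We may assume $m_1\ge1$ and, by conditioning, that the non-null $p$-values are constants. For $0\le n\le m_0$, let $\mathbb E_n$ refer to the list made of these constants and $n$ uniform nulls. Write $Q=V/(K\vee1)$ and $S=K-V$. For a nonnegative, nonincreasing function $a$ on $\{1,\dots,n+m_1+1\}$, put
$$\Delta_n(a)=\mathbb E_n\big[a(T)\,\big((n+m_1)Q-n\big)\big].$$
We prove by induction on $n$ that $\Delta_n(a)\le\Delta_n^*(a)$ for every such $a$. The theorem is the case $n=m_0$, $a\equiv1$. For $n=0$, both sides vanish.

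Let $n\ge1$. Since $KQ=V$,
$$(n+m_1)Q-n=(m_1-S)Q-(n-V)(1-Q).\tag{7}$$
The right side is a sum over the nulls. Each rejected null contributes $(m_1-S)/K$, and each accepted null contributes $-(1-Q)$.

Remove one null, and let $T,S,Q$ now refer to the shorter list. Reinsert it using the insertion rule.

- With probability $1-t_T$, it is accepted and nothing changes. Its weighted contribution is $-a(T)(1-Q)$.
- With probability $t_T$, it is rejected. There are then at least $T$ rejections, and neither $S$ nor the stopping index decreases. Its weighted contribution is at most $a(T)(m_1-S)/T$.

In the Dirac-uniform configuration $S=m_1$ always, so the last bound is an equality. Using $t_T=T\rho_T$ and $T(1-Q)=S+1-Q$, we obtain
$$
\begin{aligned}
\Delta_n(a)&\le n\,\mathbb E_{n-1}\Big[a(T)\big(m_1\rho_T-(1-\rho_T)(1-Q)\big)\Big]\\
&=\frac{n}{n+m_1-1}\Big\{\Delta_{n-1}\big((1-\rho)a\big)-m_1\,\mathbb E_{n-1}[b(T)]\Big\},
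\end{aligned}\tag{8}
$$
where $b(k)=a(k)\big(1-(n+m_1)\rho_k\big)$. Equality holds in the Dirac-uniform configuration.

Since $\rho_k\le\rho_m\le1/m$, both $(1-\rho)a$ and $b$ are nonnegative and nonincreasing on $\{1,\dots,n+m_1\}$. By induction, the first term in braces is at most its starred version. Setting $p$-values to $0$ can only increase $T$, so $\mathbb E_{n-1}[b(T)]\ge\mathbb E^*_{n-1}[b(T)]$. Thus (8) gives $\Delta_n(a)\le\Delta_n^*(a)$. ∎

### The original criterion

Examples in [1] show that neither condition (A) nor monotonicity of $t_k/k$ implies the other. For completeness, we also prove the original statement.

Let $I_k$ be the step-down rejection count of $m-k$ i.i.d. uniform variables with thresholds $\big(\frac{t_{k+j}-t_k}{1-t_k}\big)_{1\le j\le m-k}$. Condition (A) says that
$$h(k)=t_k\,\mathbb E\Big[\frac1{k+I_k}\Big]\quad\text{is nondecreasing on }\{1,\dots,m\}.$$

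**Proposition 4** ([1, Theorem 4.1]). *In the mixture model, suppose that (A) holds and that $F_1$ is concave on $[0,1]$ with $F_1(1)=1$. Then $\mathrm{FDR}\le\mathrm{FDR}^*$. The thresholds $t_k=\alpha k/m$, $0<\alpha<1$, satisfy (A).*

*Proof.* For the first claim we follow [1]. Concavity of $G$ gives
$$g^{[k]}_j\ge\frac{t_{k+j}-t_k}{1-t_k}\qquad\text{whenever }g_k<1,$$
with equality if $F_1\equiv1$. Terms of Theorem 2 with $g_k=1$ and $k<m$ vanish. Rejection counts are nondecreasing in the thresholds. So, with $T$ the stopping index of $p_2,\dots,p_m$, Theorem 2 and (A) give
$$\mathrm{FDR}\le\pi_0m\,\mathbb E[h(T)]\le\pi_0m\,\mathbb E^*[h(T)]=\mathrm{FDR}^*.$$

For the second claim, we obtain the recursion of [1, §6.5] directly from (7). Put $\gamma=\alpha/m$. For $1\le k\le M\le m$, let $w(M,k)$ be the mean of $Q$ for a list of $k$ non-null zeros and $M-k$ independent nulls uniform on $(\gamma k,1)$. Then
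$$h(k)=\gamma\big(1-w(m,k)\big),\qquad w(M,M)=0.$$

Here $S=k$ always, so only accepted nulls contribute to (7). A reinserted null is accepted with probability $(1-\gamma T)/(1-\gamma k)$, and $T(1-Q)=k+1-Q$. Taking expectations in (7) therefore gives
$$M\,w(M,k)=\frac{M-k}{1-\gamma k}\,\big(\gamma+(1-\gamma)\,w(M-1,k)\big)\qquad(k<M).$$
The fraction is nonnegative and nonincreasing in $k$, because $M\gamma<1$. By induction on $M$, the function $w(M,\cdot)$ is nonincreasing. Hence $h$ is nondecreasing. ∎
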